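\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\bf Quantum creation of a quasihomogeneous universe\\
for an arbitrary positive potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Creation of a universe in local third quantization is studied for potentials
which do not allow separation of variables. The pair creation amplitude is
shown to factorize into two universal Boltzmann factors and a contraction. As
a consequence, no positive scalar potential, nonpositive curvature or ordinary
fluid creates more than the Planck number of quanta at temperature $3/4\pi$.
For slowly varying scalar potentials a matching lower bound is obtained. It is
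also proved that inhomogeneous and entangled initial states lead to a universe
which is homogeneous on average, with an error bound that does not deteriorate
as the size of the region grows.
\end{abstract}

Inflation accounts for the homogeneity and isotropy of the observed universe,
but the classical no-hair results \cite{star,wald} leave room for large
inhomogeneities beyond the horizon. Kirillov \cite{kir} proposed that
fluctuations of the spatial topology remove them. For a constant scalar
potential and the vacuum initial state he found a Planckian density matrix
which is the same at all points. He also argued, without proof, that a simple
initial universe leads to nearly the same state. In this paper we drop both
restrictions. For a wide class of potentials we obtain an exact factorization
of the creation amplitude, Eq.~(\ref{main}), and deduce that the Planck
distribution is a sharp upper bound, Eq.~(\ref{upper}). For slowly varying
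potentials we show that this bound is nearly attained, Eq.~(\ref{lower}).
Finally, we prove homogeneity of arbitrarily large regions for all initial
states which contain few quanta compared with the number created,
Eq.~(\ref{ld}).

Creation of universes in third quantization goes back to
Refs.~\cite{rub,hm}, and the Planck law for a flat universe is due to Hosoya
and Morikawa \cite{hm}. Later work treated Brans--Dicke theory \cite{pm} and
open and closed universes with massless fields or a constant potential
\cite{kim,ic,camp}. These calculations separate the variables. A nonconstant
scalar potential generally gives infinitely many coupled oscillators, a problem
noted and left open in Ref.~\cite{kim}, and we know of no sharp bounds for it.
Our main tool is continuation to complex time. For one oscillator the relation
between exponential mass growth and reflection from an exponential wall is
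known from Liouville theory \cite{gs}. Continuation has also been used to
constrain multichannel Landau--Zener amplitudes \cite{sin}. What is added here
is a positivity argument which works for any number of noncommuting channels.

We adopt the model of Refs.~\cite{kir,kir94}. The points $x$ of the coordinate
manifold are discrete, and each carries its own Wheeler--DeWitt equation. Its
variables are the time $t$, defined by $g=e^{3t}$ with $g$ the determinant of
the 3-metric, two anisotropies $z^1,z^2$, and $d\ge1$ scalar fields $\phi$. We
write $z=(z^1,z^2,\phi)$ and $D=d+2$. The local equation is
\begin{equation}\label{wdw}
\ddot\Psi+\big(\omega^2+U(t)\big)\Psi=0,\qquad \omega^2=-\Delta_z,
\end{equation}
and we allow any finite sum
\begin{equation}\label{pot}
U(t)=\sum_{j\ge0}e^{\gamma_jt}V_j(z),\qquad
0<\gamma_j\le\gamma_0=3,\qquad V_j\ge0,\qquad V_0\ge v>0 .
\end{equation}
The scalar potential $W$ gives $V_0=6W(\phi)$, and Ref.~\cite{kir} is the case
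$U=6\Lambda e^{3t}$. A curvature ${}^3R\le0$ which is a function of the local
variables, as in the Bianchi models, contributes a term with $\gamma=2$. A
fluid with pressure to density ratio $-1\le w<1$ contributes
$\gamma=3(1-w)/2$. Thus (\ref{pot}) is close to the hypotheses of Wald's
theorem \cite{wald}.

To make the volume of the configuration space finite we put $z$ in a box with
sides $L_1,\dots,L_D$, where the $V_j$ are assumed bounded and measurable. The
boundary conditions are antiperiodic in $z^1$, which removes the zero mode, and
periodic in the other variables. Then $\omega$ has real orthonormal
eigenfunctions $e_i$ with eigenvalues
$\pi/L_1=\omega_1\le\omega_2\le\dots$. Scalar products are antilinear in the
first argument, and $\dagger$, $\top$ and a bar denote the adjoint, the
transpose and the complex conjugate.

Any complex solution of (\ref{wdw}) can be written as
\begin{equation}\label{in}
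\Psi=(2\omega)^{-1/2}\big(e^{-i\omega t}a(t)+e^{i\omega t}b(t)\big),\qquad
\dot\Psi=-i(\omega/2)^{1/2}\big(e^{-i\omega t}a(t)-e^{i\omega t}b(t)\big).
\end{equation}
The pair $a(t),b(t)$ obeys a linear equation whose coefficients are
$\omega^{-1/2}U\omega^{-1/2}$ multiplied by unitary factors. They are
integrable at $t=-\infty$, so the Dyson series defines limits $a,b$ there.
These limits label the solutions. In third quantization they become the
{\em in} operators $C(x)$, $C^+(x)$, which annihilate and create a piece of
physical space over the point $x$.

The {\em out} operators have the form $C_{\rm out}=\alpha C+\beta C^+$. To a
one-point observable $F$ there corresponds
$\hat F_x=\sum F_{pq}C^+_{{\rm out},p}(x)C_{{\rm out},q}(x)$. The density
matrix of a finite set of points $K$ in a state $\Phi$, introduced in
Ref.~\cite{kir}, is defined by
\begin{equation}\label{rho}
\Tr\Big[\rho(K)\bigotimes_{x\in K}F_x\Big]
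=\frac1{N(K)}\la\Phi|\prod_{x\in K}\hat F_x|\Phi\ra,\qquad \Tr\rho(K)=1 .
\end{equation}
For the {\em in} vacuum it is a tensor power of $\rho_0=\beta\beta^\dagger/N$,
where $N=\Tr\beta\beta^\dagger$ is the density of physical space. We denote the
occupation numbers, i.e.\ the eigenvalues of $\beta\beta^\dagger$, by
$n_1\ge n_2\ge\dots$.

Let us first show that the {\em out} region is well defined. We use
diagonalization of the Hamiltonian \cite{gmm}. With
$\Omega=(\omega^2+U)^{1/2}$, define $\alpha_t$, $\beta_t$ and $Z_t$ by
\[
2^{-1/2}\big(\Omega^{1/2}\Psi+i\Omega^{-1/2}\dot\Psi\big)=\alpha_ta+\beta_tb,
\qquad Z_t=-\alpha_t^{-1}\beta_t .
\]
The Bogoliubov relations give
\begin{equation}\label{bog}
Z_t=Z_t^\top,\qquad
\alpha_t^\dagger\alpha_t=1+\beta_t^\top\bar\beta_t=(1-Z_tZ_t^\dagger)^{-1},
\end{equation}
and a solution has $a=Z_tb$ exactly when $\dot\Psi(t)=i\Omega(t)\Psi(t)$. Put
$\chi=\Omega^{-1}\dot\Psi$ and
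\[
Q_t=\la\Psi,\Omega\Psi\ra+\la\chi,\Omega\chi\ra
=\|\alpha_ta+\beta_tb\|^2+\|\bar\beta_ta+\bar\alpha_tb\|^2 .
\]
As a form in $(a,b)$ it has the blocks $Q^{aa}=2\alpha_t^\dagger\alpha_t-1$
and $Q^{ab}=2\alpha_t^\dagger\beta_t$. Hence $Z_t=-(1+Q^{aa})^{-1}Q^{ab}$, and
it is enough to prove that $Q_t$ converges.

We begin with the truncated equation, in which $V_j$ is replaced by $PV_jP$
and $P$ projects on $e_1,\dots,e_\ell$. On the range of $P$ all operators are
matrices and the conditions (\ref{pot}) still hold. Let $Y$ solve
$\Omega Y+Y\Omega=\dot\Omega$, and let $I=2\Re\la\Psi,Y\chi\ra$. From
$\dot\Psi=\Omega\chi$ and $\dot\chi=-\Omega\Psi-\Omega^{-1}\dot\Omega\chi$ we
find
\[
\dot Q=\la\Psi,\dot\Omega\Psi\ra-\la\chi,\dot\Omega\chi\ra,\qquad
\dot Q+\dot I=2\Re\la\Psi,(\dot Y-Y\Omega^{-1}\dot\Omega)\chi\ra .
\]
Fix $t_1$ and let $t\ge t_1$. In this paragraph $c$ denotes constants which
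depend only on $t_1$, $v$, $\gamma_j$ and $\|V_j\|$. We have
$\Omega\ge m=\sqrt v\,e^{3t/2}$ and $\|\dot U\|,\|\ddot U\|\le cm^2$. The
solution of $\Omega X+X\Omega=B$ is
$\int_0^\infty e^{-s\Omega}Be^{-s\Omega}ds$, so $\|X\|\le\|B\|/2m$. Applying
this to $\Omega\dot\Omega+\dot\Omega\Omega=\dot U$, to the equation for $Y$
and to their derivatives, we get $\|\dot\Omega\|,\|\ddot\Omega\|\le cm$ and
$\|Y\|,\|\dot Y\|\le c$. Since $2\|\Psi\|\|\chi\|\le Q/m$, it follows that
$|\dot Q|\le cQ$ and $|I|+|\dot Q+\dot I|\le cQ/m$. The function $1/m$ tends
to zero and is integrable, so Gronwall's inequality gives a limit $Q_\infty$
with
\begin{equation}\label{adi}
c^{-1}Q_{t_1}\le Q_\infty\le cQ_{t_1},\qquad
|Q_t-Q_\infty|\le c\,e^{-3t/2}Q_{t_1}.
\end{equation}

The truncation can now be removed. Let the discarded modes evolve freely, and
fix $t$. Since $\omega^{-1/2}$ is compact, $\omega^{-1/2}PV_jP\omega^{-1/2}$
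converges in norm as $\ell\to\infty$, and so does the Dyson series. Moreover,
\[
\Omega^{(\ell)}-\Omega=\frac1\pi\int_0^\infty\sqrt y\,
(\omega^2+PUP+y)^{-1}(PUP-U)(\omega^2+U+y)^{-1}dy
\]
tends to zero in norm, because $PUP\to U$ strongly and the last factor is
compact. The form $Q_t$ is built from the Dyson series, the operator
$\omega^{-1/2}\Omega\omega^{-1/2}\ge1$ and its inverse. It therefore converges
in norm too. As (\ref{adi}) is uniform in $\ell$, it holds for the full
equation and the two limits commute:
\begin{equation}\label{lim}
Z=\lim_{t\to\infty}Z_t=\lim_{\ell\to\infty}Z^{(\ell)}\quad\hbox{in norm},
\qquad \|Z\|<1 .
\end{equation}
Up to a unitary change of the {\em out} basis,
$\alpha=(1-ZZ^\dagger)^{-1/2}$ and $\beta=-\alpha Z$. In particular
$n_i=\lambda_i/(1-\lambda_i)$, where $\lambda_i$ are the eigenvalues of
$Z^\dagger Z$.

We turn to the structure of $Z$. Take again the truncated equation, whose
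solutions are entire functions of $t$, and let $\tau=r+i\theta$ with
$0\le\theta<\pi/3$. The assumptions (\ref{pot}) enter through the inequality
\[
\Im U(s+i\theta)=\sum_j\sin(\gamma_j\theta)\,e^{\gamma_js}V_j\ge0,
\]
which is strict for $\theta>0$. The spectrum of $\omega^2+U(\tau)$ thus avoids
$(-\infty,0]$, and the principal root $\Omega(\tau)$ is holomorphic. The
square root of an accretive matrix has its numerical range in the sector
$|\arg|\le\pi/4$ (Ref.~\cite{kato}, Theorem V.3.35). Applied to
$-i(\omega^2+U)$, this gives
\begin{equation}\label{quad}
\Re\la\psi,\Omega(\tau)\psi\ra\ge0,\qquad\Im\la\psi,\Omega(\tau)\psi\ra\ge0 .
\end{equation}

Consider the $\ell$-dimensional space of solutions with
$\dot\Psi(\tau)=i\Omega(\tau)\Psi(\tau)$. Along the line $t=s+i\theta$ the
asymptotic amplitudes in (\ref{in}) are $a_\theta=e^{\theta\omega}a$ and
$b_\theta=e^{-\theta\omega}b$. On this line the flux
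$J=2\Im\la\Psi,\dot\Psi\ra$ satisfies
\[
\frac{dJ}{ds}=-2\la\Psi,\Im U\,\Psi\ra\le0,\qquad
J(r)=2\Re\la\Psi,\Omega\Psi\ra\ge0,\qquad
J(-\infty)=\|b_\theta\|^2-\|a_\theta\|^2 .
\]
Therefore $\|a_\theta\|\le\|b_\theta\|$. In particular $b=0$ implies $\Psi=0$,
so these solutions are given by $a=Z_\tau b$ with a holomorphic matrix
$Z_\tau$. It coincides with the previous one for real $\tau$, and
\begin{equation}\label{contr}
\|Z_\tau\|\le\|e^{\theta\omega}Z_\tau e^{\theta\omega}\|\le1 .
\end{equation}

By (\ref{adi}) and (\ref{contr}), $e^{3r/2}\|Z_r-Z\|$ is bounded on the real
axis. Choose $0<\theta_1<\pi/3$ and consider
\[
(Z_\tau-Z)\exp\Big(\frac{3\tau}2+\frac{3i\tau^2}{4\theta_1}\Big).
\]
The modulus of the exponential is $\exp[\frac32r(1-\theta/\theta_1)]$. This
function is therefore bounded on both edges of the strip
$0\le\theta\le\theta_1$ and grows at most exponentially inside. By the
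Phragm\'en--Lindel\"of theorem it is bounded in the whole strip. Hence
$Z_{r+i\theta}\to Z$ as $r\to\infty$ for every $\theta<\pi/3$. In
(\ref{contr}) we now let $r\to\infty$, then $\theta\to\pi/3$, and finally
$\ell\to\infty$. In the last step the matrix elements converge by (\ref{lim}),
and a weak limit of contractions is a contraction. We have proved that
{\em for every potential} (\ref{pot})
\begin{equation}\label{main}
Z=e^{-\pi\omega/3}\,S\,e^{-\pi\omega/3},\qquad S=S^\top,\qquad\|S\|\le1 .
\end{equation}
All dependence on the potential is contained in $S$. The form of (\ref{main})
resembles the regularized boundary states used for quantum quenches \cite{cc},
but here it is exact.

A first consequence is $ZZ^\dagger\le e^{-2\pi\omega/3}$. By (\ref{bog}) this
gives
\begin{equation}\label{mode}
\alpha^\dagger\alpha=1+\beta^\top\bar\beta\le(1-e^{-2\pi\omega/3})^{-1}.
\end{equation}
For the occupation numbers more is true. We use two standard facts
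\cite{simon}. By Horn's inequality, the product of the $k$ largest singular
values of $AB$ is at most the corresponding product for $A$ times that for
$B$. By Weyl's lemma, if two decreasing nonnegative sequences satisfy
$\prod_{i\le k}\lambda_i\le\prod_{i\le k}\lambda_i'$ for all $k$, then
$\sum_{i\le k}h(\lambda_i)\le\sum_{i\le k}h(\lambda'_i)$ for every increasing
$h$ with $h(e^y)$ convex. The first fact and (\ref{main}) give
$\prod_{i\le k}\lambda_i\le\prod_{i\le k}e^{-4\pi\omega_i/3}$. The second,
with $h(\lambda)=\lambda/(1-\lambda)$, shows that {\em for every potential}
(\ref{pot}) {\em and every} $k$
\begin{equation}\label{upper}
\sum_{i\le k}n_i\le\sum_{i\le k}\frac1{e^{4\pi\omega_i/3}-1},
\qquad\hbox{and so}\qquad
N\le N_{\rm P}\equiv\Tr\frac1{e^{4\pi\omega/3}-1}.
\end{equation}
We shall see below that a cosmological constant gives equality, so the bound
cannot be improved. The temperature is $3/4\pi$. Ref.~\cite{kir} prints
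$1/3\pi$, but the Bessel functions solving its equation have order
$2i\omega/3$, which gives $3/4\pi$ in agreement with Ref.~\cite{hm}.

Suppose that $U$ does not depend on $z^1,z^2$. The anisotropy momentum
$p_\perp$ is then conserved, and the proof of (\ref{upper}) applies in each
subspace with given $|p_\perp|$. The number of quanta created with large shear
is thus exponentially small, uniformly in the potential.

In the same case $N$ is unbounded. Choose $t_1$ so that
$\int_{-\infty}^{t_1}(t_1-s)\|U(s)\|ds\le1/3$. Take $b=0$ and $a=e_i$, with
$e_i$ independent of $\phi$. Then
\[
\Psi(t)=\frac{e^{-i\omega_it}e_i}{\sqrt{2\omega_i}}
-\int_{-\infty}^t\frac{\sin\omega(t-s)}{\omega}\,U(s)\Psi(s)\,ds .
\]
The kernel has norm at most $t-s$, so $\|\Psi(t_1)\|^2\ge1/(8\omega_i)$. By
(\ref{adi}), $1+2\|\beta e_i\|^2=Q_\infty\ge c_1/\omega_i$, where $c_1>0$
depends only on $v$, $\gamma_j$ and $\|V_j\|$. Each such mode with
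$\omega_i\le c_1/3$ contributes at least one to $N$. Hence, for large $L_1$
and $L_2$,
\begin{equation}\label{area}
N\ge c_2L_1L_2,\qquad c_2>0 .
\end{equation}
In Ref.~\cite{kir} a realistic potential was expected to make $N$ finite at
infinite volume. We see that a positive scalar potential cannot do this by
itself.

Let us now consider the inflationary case $U=e^{3t}V(\phi)$, with $V$ periodic
and twice continuously differentiable. Suppose that
\[
|\nabla\ln V|\le\kappa<3,\qquad\|\nabla\nabla\ln V\|\le\sigma .
\]
The first condition means that the surfaces $U={\rm const}$ are spacelike in
the configuration space. On the line $\theta=\pi/3$ the equation becomes
\begin{equation}\label{neg}
\ddot\Psi+(\omega^2-e^{3s}V)\Psi=0,
\end{equation}
which describes recollapsing universes with the opposite sign of the
potential. We show that $S$ is their scattering matrix from the initial to the
final singularity.

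We work with the truncated equation and the solutions used in (\ref{contr}).
For $\pi/4\le\theta<\pi/3$ and $s\ge s_0$, with $s_0$ large and independent of
$\theta$ and $r$,
\[
\frac d{ds}\Re\la\Psi,\dot\Psi\ra
=\|\dot\Psi\|^2-\la\Psi,(\omega^2+e^{3s}V\cos3\theta)\Psi\ra
\ge\|\dot\Psi\|^2+\frac v2e^{3s}\|\Psi\|^2 .
\]
At $s=r$ we have $\Re\la\Psi,\dot\Psi\ra\le0$ by (\ref{quad}). The integral of
the right side from $s_0$ to $r$ is therefore at most
$-\Re\la\Psi,\dot\Psi\ra(s_0)$. At fixed $b_\theta$ this is bounded uniformly
in $r$ and $\theta$. Let $r\to\infty$ and then $\theta\to\pi/3$. The solutions
converge locally uniformly, so for any $b$ the solution of (\ref{neg}) with
amplitudes $(Sb,b)$ satisfies
$\int_{s_0}^\infty(\|\dot\Psi\|^2+e^{3s}\|\Psi\|^2)ds<\infty$.

For a real function $f$ of $\omega$, we integrate over the whole line the
derivatives of $2\Im\la\Psi,f\dot\Psi\ra$ and of
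$\|\dot\Psi\|^2+\la\Psi,(\omega^2-e^{3s}V)\Psi\ra$. Both quantities vanish
along a sequence $s\to+\infty$, and we get
\begin{align}
\la Sb,fSb\ra-\la b,fb\ra&=-i\int e^{3s}\la\Psi,[f,V]\Psi\ra\,ds,\label{id1}\\
\la Sb,\omega Sb\ra+\la b,\omega b\ra&=3\int e^{3s}\la\Psi,V\Psi\ra\,ds .
\label{id2}
\end{align}
With $f=1$, (\ref{id1}) shows that the truncated $S$ is unitary. Next we take
$f=(\omega^2+\mu^2)^{1/2}$, where $\mu>0$ and $\mu\ge\sqrt d\,\kappa/2$, and
claim that
\begin{equation}\label{comm}
\|V^{-1/2}[f,V]V^{-1/2}\|\le3\epsilon,\qquad
\epsilon\equiv\frac\kappa3+\frac{d(\sigma+2\kappa^2)}{12\mu}.
\end{equation}

This is an elementary estimate of Calder\'on type, which we prove for the
untruncated operators. With $d\nu=e^{-\mu^2s}ds/(2\sqrt\pi s^{3/2})$ on $s>0$
we have, for $y>-\mu^2$,
\[
\int(1-e^{-sy})\,d\nu=\sqrt{y+\mu^2}-\mu,\qquad
\int2s\,e^{-sy}d\nu=(y+\mu^2)^{-1/2},
\]
and the first formula extends to $y=-\mu^2$. Also
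$e^{-s\omega^2}\psi(z)=\mathbb E\,\psi(z+\xi)$, where $\xi$ is a centred
Gaussian vector with variance $2s$ in each component. Writing $V=e^{2u}$, we
find that the operator in (\ref{comm}) sends a smooth $\psi$ to
\[
-\int d\nu\;\mathbb E\big[2\sinh\big(u(z+\xi)-u(z)\big)\,\psi(z+\xi)\big].
\]
Let $\xi'$ be the $\phi$-part of $\xi$. The trapezoid rule and the inequality
$\sinh y-y\le\cosh y-1$ show that $2\sinh(u(z+\xi)-u(z))$ differs from
$\xi\cdot(\nabla u(z)+\nabla u(z+\xi))$ by at most
\[
\tfrac14\sigma|\xi'|^2+2\big(\cosh(\kappa|\xi'|/2)-1\big).
\]
Since $\mathbb E\,\xi\psi(z+\xi)=2s\nabla e^{-s\omega^2}\psi$, the linear
expression contributes
$-\nabla u\cdot\nabla f^{-1}\psi-f^{-1}\nabla\cdot(\psi\nabla u)$, whose norm
is at most $\kappa\|\psi\|$. For the remainder we use
$\mathbb E|\xi'|^2=2sd$ and
$\mathbb E\cosh(\kappa|\xi'|/2)\le\prod_i\mathbb E\cosh(\kappa\xi_i'/2)
=e^{sd\kappa^2/4}$. Translations are unitary, so the remainder has operator
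norm at most
\[
\frac{d\sigma}{4\mu}+2\Big(\mu-\sqrt{\mu^2-d\kappa^2/4}\Big)
\le\frac{d(\sigma+2\kappa^2)}{4\mu}.
\]
This proves (\ref{comm}).

As $\kappa<3$, we can choose $\mu$ so that $\epsilon<1$. The inequality
$|\la\Psi,[f,V]\Psi\ra|\le3\epsilon\la\Psi,V\Psi\ra$ survives truncation
because $P$ commutes with $f$. Put $\omega'=S^\dagger\omega S$. From
(\ref{id1}), (\ref{id2}) and $\omega\le f\le\omega+\mu$ we get
$\omega'-\omega-\mu\le\epsilon(\omega+\omega')$, that is,
\begin{equation}\label{om}
\omega+\omega'\le\frac{2\omega+\mu}{1-\epsilon}.
\end{equation}
By unitarity, $Z^\dagger Z=e^{X/2}e^{X'}e^{X/2}$ with $X=-2\pi\omega/3$ and
$X'=-2\pi\omega'/3$. For Hermitian matrices, the product of the $k$ largest
eigenvalues of $e^{X/2}e^{X'}e^{X/2}$ is at least that of $e^{X+X'}$
\cite{araki}. We combine this with (\ref{om}), the min--max principle and
Weyl's lemma, and let $\ell\to\infty$ using (\ref{lim}). The result is that
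{\em for every} $k$
\begin{equation}\label{lower}
\sum_{i\le k}n_i\ge\sum_{i\le k}
\Big[\exp\frac{2\pi(2\omega_i+\mu)}{3(1-\epsilon)}-1\Big]^{-1}.
\end{equation}

For constant $V$ we have $\epsilon=0$ and may let $\mu\to0$. Then
(\ref{upper}) and (\ref{lower}) coincide, and the Planck law is recovered. In
general, as all $L_i\to\infty$ at fixed $\kappa$ and $\sigma$, the sums become
integrals and
\begin{equation}\label{slow}
1\ge\liminf\frac N{N_{\rm P}}\ge\frac{(1-\epsilon)^D}{\zeta(D)}
\sum_{k=1}^\infty\frac1{k^D}\exp\Big(-\frac{2\pi\mu k}{3(1-\epsilon)}\Big).
\end{equation}
So $N$ grows like the volume of the configuration space whenever $\kappa<3$.
For slow roll, $\sigma\le\kappa^2\ll1$, we take $\mu=\sqrt d\,\kappa$. Then
$\epsilon\le(1/3+\sqrt d/4)\kappa$ and, since $D\ge3$, the right side of
(\ref{slow}) is $1-O(\kappa)$. This holds however large the total variation of
the potential may be.

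It remains to consider initial states other than the vacuum. We return to an
arbitrary potential (\ref{pot}), and measure the initial excitation over a
point by
\[
\hat E_x=\sum_i(1-e^{-2\pi\omega_i/3})^{-1}C_i^+(x)C_i(x).
\]
Let $\Phi$ be any normalized state which lies in the spectral subspace
$\hat E_x\le E$ for every $x$, and suppose that $\delta\equiv\sqrt{E/N}<1$.
The state may be inhomogeneous, entangled between distant points, or a
superposition of different topologies. If it has at most $N_{\rm in}$ quanta
over each point, we can take $E=N_{\rm in}(1+3L_1/2\pi^2)$. At fixed
$N_{\rm in}$ the bounds (\ref{area}) and (\ref{slow}), where they apply, then
give $\delta\to0$ for a large box.

Let $0\le F\le1$ and $\la F\ra_0=\Tr\rho_0F$. For a one-point unit vector
$\psi$ in the subspace $\hat E\le E$ we have
$\la\psi|\hat F|\psi\ra=\|F^{1/2}(\alpha C+\beta C^+)\psi\|^2$. Here $C\psi$
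stands for the column of vectors $C_i\psi$. The commutation relations and
(\ref{mode}) give
\[
\|F^{1/2}\alpha C\psi\|^2\le E,\qquad
N\la F\ra_0\le\|F^{1/2}\beta C^+\psi\|^2\le N\la F\ra_0+E .
\]
By the triangle inequality, the compression of $\hat F/N$ to this subspace
lies between the numbers $(\la F\ra_0^{1/2}-\delta)_+^2$ and
$(\la F\ra_0^{1/2}+2\delta)^2$, where $y_+=\max(y,0)$. Inequalities between
positive operators are preserved by tensor products. We apply this to the
right side of (\ref{rho}), and with $F=1$ to $N(K)$. {\em For any set $K$ and
any observables} $0\le F_x\le1$ we obtain
\begin{equation}\label{prod}
\prod_{x\in K}\frac{(\la F_x\ra_0^{1/2}-\delta)_+^2}{(1+2\delta)^2}
\le\Tr\Big[\rho(K)\bigotimes_{x\in K}F_x\Big]\le
\prod_{x\in K}\frac{(\la F_x\ra_0^{1/2}+2\delta)^2}{(1-\delta)^2}.
\end{equation}
Correlation functions of a fixed number of points thus take their homogeneous
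vacuum values up to $O(\delta)$, whatever the distances between the points.

One cannot ask that $\rho(K)$ itself be close to its vacuum value uniformly in
$K$, because high tensor powers of two different density matrices are almost
orthogonal. Spatial averages, however, do obey a uniform bound. Let an
observable $0\le O\le1$ be measured at every point of $K$, and let $\bar O_K$
be the mean of the results. For $0<\eta\le1$ take $F_x=e^{2\eta(O-1)}$. Then
$\la F_x\ra_0\ge e^{-2}$, so for $\delta\le1/2$ each factor on the right of
(\ref{prod}) is at most
\[
\la F_x\ra_0\,\frac{(1+2e\delta)^2}{(1-\delta)^2}\le\la F_x\ra_0\,e^{15\delta}.
\]
Hoeffding's lemma \cite{hoef} gives
$\la e^{2\eta(O-\la O\ra_0)}\ra_0\le e^{\eta^2/2}$. By Markov's inequality,
the probability that $\bar O_K\ge\la O\ra_0+\eta$ is then at most
$\exp[-|K|(3\eta^2/2-15\delta)]$. The same holds for $1-O$. Hence {\em for a
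region with any number of points} $|K|$
\begin{equation}\label{ld}
{\rm Prob}\big(|\bar O_K-\la O\ra_0|\ge\eta\big)\le2e^{-|K|\eta^2},
\qquad\sqrt{30\delta}\le\eta\le1 .
\end{equation}
At finite $N$, all large regions therefore have the same averages to within an
accuracy fixed by $\delta$ alone. In the inflationary case we may take for $O$
the projector on $|p_\perp|>p$. By (\ref{upper}) and (\ref{slow}),
$\la O\ra_0$ is exponentially small in $p$ for a large box. At the remaining
points the ratio $p_\perp^2/U$ of the shear term to the potential term is at
most $p^2e^{-3t}/v$, so the universe also becomes isotropic.

In conclusion, the Planck law turns out to be the extremal case of a bound
valid for all potentials (\ref{pot}), and the homogeneity of the created
universe requires neither a constant potential nor a homogeneous initial
state. These results concern the model of Ref.~\cite{kir}. The decoupling of
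the equations at different points and the absence of interactions between the
third-quantized fields are assumptions of that model, which we have not
derived. The sign condition in (\ref{pot}) cannot be dropped, since for
positive curvature the number of created universes is exponentially large in
$1/\Lambda$ \cite{rub,ic,camp}. We have not determined whether the dependence
of the curvature on the anisotropy can keep $N$ finite at infinite volume. The
estimates (\ref{prod}) and (\ref{ld}) would remain useful in that case, as
they require only $N\gg E$.

\end{document}
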